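\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\RR{\mathbb R}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cK{\mathcal K}\def\cT{\mathcal T}
\def\wh{\widehat}\def\wt{\widetilde}\def\T{\top}\def\eps{\varepsilon}
\def\1{\mathbf 1}\def\be{\mathbf e}
\def\mle{\wh T_{\rm mle}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Minimax estimation of sparse topic distributions without signal strength or incoherence conditions, with an application to Wasserstein document distances}
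\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} A document of $N$ words is drawn from a mixture of $s$ out of $K$ topics, and the mixture weights are to be estimated in $\ell_1$ norm. Bing, Bunea, Strimas-Mackey and Wegkamp proved that the maximum likelihood estimator (MLE) attains the rate $\sqrt{s/N}$ when the topics are incoherent and $N$ exceeds the inverse cube of the smallest nonzero weight. We remove both conditions. A polynomial-time estimator with no tuning parameter has risk at most $2\kappa^{-1}\sqrt{s/N}$ for every $N$ and every weight vector, where $\kappa$ is the $\ell_1\to\ell_1$ condition number of the word-topic matrix. The MLE can be worse by a factor of order $\sqrt K$.

We then treat matrices for which only the restricted condition number of some order $m\ge s$ is at least $\kappa$, and allow a model error $\eta$ in $\ell_1$ norm. For $s\ge2$, $\kappa\le1/10$ and $N\ge s\log^2(eK/s)$, the minimax rate is
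\[
1\wedge\frac1\kappa\left\{\sqrt{\frac sN\Big(1+\frac sm\log\frac{eK}{s}\Big)}+\eta\right\}.
\]
Thus an unknown support costs nothing exactly when $m\gtrsim s\log(eK/s)$. The results carry over to estimated word-topic matrices and to Wasserstein distances between documents.

\section{Introduction}

We study how accurately the weights of a sparse discrete mixture can be recovered from one multinomial sample. In the language of topic models, a document consists of $N$ words from a dictionary of size $p$, and its vector $X$ of word frequencies satisfies
\begin{equation}\label{model}
NX\sim{\rm Multinomial}_p(N,\Pi_*).
\end{equation}
The topic model states that $\Pi_*=AT_*$. The word-topic matrix $A$ belongs to the set $\cA$ of $p\times K$ matrices with columns in the probability simplex $\Delta_p$, and $T_*\in\Delta_K$ is the topic distribution of the document. To cover estimated matrices as well, we let $\Pi_*\in\Delta_p$ be arbitrary and write
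\[
s=\|T_*\|_0,\qquad \eta=\|\Pi_*-AT_*\|_1,\qquad h_s=s\log(eK/s).
\]
As in \citet{BBSW}, the separation of the topics is measured by the restricted $\ell_1\to\ell_1$ condition numbers
\begin{equation}\label{kappa}
\kappa(A,m)=\min_{|S|\le m}\ \min_{v\in\cC(S)}\frac{\|Av\|_1}{\|v\|_1},\qquad
\cC(S)=\{v\ne0:\|v_S\|_1\ge\|v_{S^c}\|_1\}.
\end{equation}
They lie in $[0,1]$ and are nonincreasing in $m$. The last one, $\kappa(A,K)$, is the unrestricted condition number of \citet{KS}.

We address two problems.
\begin{enumerate}
\item Find the best $\ell_1$ rate for estimating $T_*$ when nothing is assumed beyond a lower bound on one of the numbers (\ref{kappa}).
\item Find the price of replacing $A$ by an estimate, and deduce rates for Wasserstein distances between documents.
\end{enumerate}

\subsection{Finite sample bounds for estimators of topic distributions}

The closest work is \citet{BBSW}, whose results we quote with the arXiv numbering. Let $\eta=0$, let $T_{\min}$ be the smallest nonzero entry of $T_*$, and put $\rho=\max_{j:\Pi_{*j}>0}\|A_{j\cdot}\|_\infty/\Pi_{*j}$. They prove three $\ell_1$ rates for the MLE, in which $\kappa$ stands for a condition number of order $s$ of a row submatrix of $A$:
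\begin{enumerate}
\item[(a)] $\kappa^{-2}\sqrt{\rho\log(K)/N}$ in general (their Theorem 1);
\item[(b)] $\kappa^{-1}\sqrt{K/N}$ under sample size conditions that include $N\gtrsim\log(K)/(\kappa^4T_{\min}^3)$ (their Theorem 2);
\item[(c)] $\kappa^{-1}\sqrt{s/N}$ under a similar sample size condition and an incoherence condition, by which each absent topic puts enough mass on words of probability zero (their Corollary 4 and Theorem 5).
\end{enumerate}
They also prove the lower bound $\sqrt{s/N}$. Since $T_{\min}\le1/s$, result (c) needs $N\gtrsim s^3$ even for uniform weights. It does not apply if one weight is very small, or if all entries of $\Pi_*$ are positive.

Several other bounds are available. \citet{KS} constructed a left inverse of $A$ with small entries. \citet{Arora} thresholded such a linear estimate and obtained the rate $s\sqrt{\log(K)/N}$, times a factor that is at most $\kappa^{-1}(A,K)$. \citet{DS} proved sparse oracle inequalities for the MLE under bounded density ratios. For arbitrary components, \citet{BB} and \citet{Lecestre} give robust bounds in terms of $K$, and \citet{CLMQZ} obtain the optimal squared Hellinger rate $K/N$, which yields $\kappa^{-1}(A,s)\sqrt{K/N}$ for the weights. Finally, the classical minimum distance estimator \citep{Yatracos,DL}, run over $s$-sparse weights, yields $\kappa^{-1}(A,s)(\sqrt{h_s/N}+\eta)$. None of these gives $\sqrt{s/N}$ from a condition number alone.

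\subsubsection*{Adaptation to sparsity in polynomial time}
Theorem \ref{thm_lin} gives an estimator $\wh T$, computed by convex programming, such that for $\eta=0$
\[
\EE\|\wh T-T_*\|_1\le\frac{2}{\kappa(A,K)}\sqrt{\frac sN}\qquad\text{for all $N$ and all }T_*\in\Delta_K.
\]
A change of estimator is unavoidable. In Proposition \ref{prop_mle} we have $s=1$ and $\kappa(A,K)\ge1/3$, and the risk of the MLE is at least of order $1\wedge\sqrt{K/N}$.

\subsubsection*{The minimax rate under a restricted condition number}
When $K>p$, or when some large group of topics is nearly dependent, only restricted condition numbers are useful. Theorems \ref{thm_main} and \ref{thm_lower} show that, given $\kappa(A,m)\ge\kappa$, the rate is $\kappa^{-1}\{\psi(s,m)+\eta\}$, where
\begin{equation}\label{psi}
\psi(s,m)=\sqrt{\frac sN\Big(1+\frac{h_s}{m}\Big)},
\end{equation}
up to a second order term $\kappa^{-1}h_s/N$ in the upper bound. At $m=s$ the upper bound is the classical minimum distance bound. The improvement for larger $m$, which removes the logarithm once $m\ge h_s$, and the matching lower bound are new to our knowledge.

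\subsection{Estimated topics and Wasserstein document distances}

For an estimator $\wh A$ with columnwise $\ell_1$ error $\delta$, Theorems 8 and 9 of \citet{BBSW} add a term $\rho\delta/\kappa^2$ to the rate. With anchor words, $\rho\ge1/T_{\min}\ge s$. When $\wh A$ is computed from the other documents, we reduce this term to $\delta/\kappa$, which is optimal. For mixing measures in Wasserstein distance, this removes the factors $\sqrt{\log p}$ and $1/T_{\min}$ from the gap between their upper bound and the lower bound of \citet{BBN}.

Section \ref{sec_known} treats a given matrix $A$, Section \ref{sec_unknown} an estimated one, and Section \ref{sec_wass} the Wasserstein distances. The longer proofs and two technical lemmas are in the Appendix.

\subsubsection*{Notation}
We write $[d]=\{1,\dots,d\}$, $\be_k$ for the canonical vectors and $\1$ for the vector of ones. Rows and columns of a matrix are $A_{j\cdot}$ and $A_{\cdot k}$, and $\|A\|_{1,\infty}=\max_k\|A_{\cdot k}\|_1$. For $w\in\RR^p$ and $E\subseteq[p]$, put $w(E)=\sum_{j\in E}w_j$, and let $w_+$ be the positive part of $w$. Let
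\[
\cT_m=\{T\in\Delta_K:\|T\|_0\le m\},\qquad\Sigma_t=\{\sigma\in\{-1,0,1\}^K:\|\sigma\|_0\le t\}.
\]
On $[K]$, the sequence $h_t$ is increasing, $t\le h_t\le K$, and $\log|\Sigma_t|\le2h_t$. The constants $c$, $C$ and those hidden in $\lesssim$ are absolute.

\section{Estimation of sparse topic distributions}

\subsection{Estimation of $T_*$ for a given $A$}\label{sec_known}

\subsubsection{A finite sample bound for a projected linear estimator}

Let $\kappa(A,K)>0$ and define
\begin{equation}\label{def_lin}
B\in\argmin_{B'\in\RR^{K\times p}:\ B'A=I_K}\ \max_{j\in[p]}\|B'_{\cdot j}\|_2,\qquad
\wh T=\argmin_{T\in\Delta_K}\|BX-T\|_2.
\end{equation}
The first problem is a second order cone program, solved once for the whole corpus. Each document then costs one matrix-vector product and one projection on the simplex.

\begin{thm}\label{thm_lin}
Let $\kappa=\kappa(A,K)>0$. Then $\max_j\|B_{\cdot j}\|_2\le1/\kappa$. For all $N\ge1$, $\Pi_*\in\Delta_p$, $T_*\in\Delta_K$ and $x>0$, with probability at least $1-e^{-x}$,
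\[
\|\wh T-T_*\|_2\le\eps:=\frac1\kappa\Big(\frac{1+\sqrt{2x}}{\sqrt N}+\eta\Big),\qquad
\|\wh T-T_*\|_1\le2\min_{S\subseteq[K]}\Big\{\eps\sqrt{|S|}+\|(T_*)_{S^c}\|_1\Big\}.
\]
Moreover, $\EE\|\wh T-T_*\|_1\le2\kappa^{-1}\sqrt s\,(N^{-1/2}+\eta)$.
\end{thm}

The proof is in Appendix \ref{app_lin}. The estimator does not use $s$, and the minimum over $S$ covers approximately sparse weights.

\begin{remark}[Discussion of $B$]
\citet{KS} bound each entry of a left inverse by $1/\kappa$. Here the same number bounds the Euclidean norm of each column. This is an instance of two classical facts: the inclusion $\ell_1\to\ell_2$ is $2$-summing, and $2$-summing operators extend to larger spaces \citep{DJT}. We give a direct proof. Projecting an unbiased estimate, and passing from $\ell_2$ to $\ell_1$ by sparsity, are familiar steps in private distribution estimation \citep{Bassily,AKLS}.
\end{remark}

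\subsubsection{The MLE does not adapt to sparsity in general}

Let $\mle$ be any maximizer of $\sum_{j:X_j>0}X_j\log(AT)_j$ over $\Delta_K$.

\begin{prop}\label{prop_mle}
For each $K\ge2$ there is $A\in\cA$, with $p=2(K-1)$ and $\kappa(A,K)\ge1/3$, such that for $T_*=\be_1$, $\Pi_*=AT_*$ and all $N\ge1$,
\[
\EE\|\mle-T_*\|_1\ge\frac18\Big(1\wedge\sqrt{\frac{K-1}N}\Big),\qquad\text{whereas}\qquad
\EE\|\wh T-T_*\|_1\le\frac6{\sqrt N}.
\]
\end{prop}

In the example, given in Appendix \ref{app_mle}, each absent topic is concentrated on one word. The MLE uses that topic whenever the word is observed more often than expected.

\subsubsection{Faster rates under a restricted condition number}

Fix $m\in[K]$. We compare $X$ with $AT$ through bounded test vectors, chosen so that their joint noise is small. For a finite set $\cF\subset\RR^p$, weights $w\in\RR_+^p$ and $g\sim N(0,I_p)$, put
\[
G_w(\cF)=\EE\max_{f\in\cF}\sum_{j=1}^p\sqrt{w_j}\,g_jf_j.
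\]
The next proposition is the main technical step.

\begin{prop}\label{prop_tests}
Let $\kappa=\kappa(A,m)>0$, $1\le t\le(2m)\wedge K$ and $q\in\Delta_p$. There is a family $\cF=\{f_\sigma:\sigma\in\Sigma_t\}\subset\RR^p$ such that
\begin{equation}\label{constraints}
\|f_\sigma\|_\infty\le2/\kappa,\qquad(A^\T f_\sigma)_k=\sigma_k\quad\text{for all }k\in\supp(\sigma),
\end{equation}
and
\[
G_q(\cF)\le\frac2\kappa\sqrt{21t+\frac{4th_t}m}.
\]
\end{prop}

\begin{proof}[Outline of the proof]
The full proof is in Appendix \ref{app_tests}. A union bound would only give $\kappa^{-1}\sqrt{h_t}$. By duality, a larger value of $G_q$ than the one claimed produces a random $t$-sparse vector $v$, of large $\ell_1$ norm, for which $Av$ is close to a conditional mean of the noise. We average about $m/t$ dependent copies of $v$, placed at the leaves of a binary tree. Copies share their likely coordinates and rarely collide on the others. The average therefore keeps its $\ell_1$ norm while most of the noise cancels. It is also $2m$-sparse, which contradicts the definition of $\kappa$.
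\end{proof}

The estimator has two steps. Let $N\ge2$, and split the words at random into groups of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. Their frequency vectors $X'$ and $X''$ are independent. For $u\in[m]$ and sufficiently large absolute constants $C_1,C_2$, set
\[
t_u=(2u)\wedge K,\qquad a_u=C_1\Big(\sqrt{\frac uN}+\frac{h_u}N\Big),\qquad
b_u=\frac{C_2}{\kappa(A,m)}\Big(\psi(u,m)+\frac{h_u}N\Big).
\]

\smallskip\noindent{\it Step 1.} Let $\cE_u$ be the class of sets $\{j:(Av)_j>0\}$ with $\|v\|_0\le t_u$. Define
\[
D_0(T)=\max_{u\in[m]}\max_{E\in\cE_u}\{X'(E)-2(AT)(E)-a_u\},\qquad
\check T\in\argmin_{T\in\cT_m}\{D_0(T)+2a_{\|T\|_0}\}.
\]

\noindent{\it Step 2.} Let $\cF_u$ minimize $G_q$ subject to (\ref{constraints}), for $q=A\check T$ and $t=t_u$. Define
\begin{equation}\label{def_main}
D(T)=\max_{u\in[m]}\max_{f\in\cF_u}\{|f^\T(X''-AT)|-b_u\},\qquad
\wt T\in\argmin_{T\in\cT_m}\{D(T)+2b_{\|T\|_0}\}.
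\end{equation}
Both criteria are lower semicontinuous on the compact set $\cT_m$, so the minima are attained. The estimator uses $m$, but neither $s$ nor $\eta$.

\begin{thm}\label{thm_main}
Let $\kappa(A,m)>0$ and $N\ge2$. For all $\Pi_*\in\Delta_p$, $T_*\in\cT_m$ and $x>0$, with probability at least $1-2e^{-x}$,
\[
\|\wt T-T_*\|_1\le\frac C{\kappa(A,m)}\left\{\psi(s,m)+\frac{h_s}N+\sqrt{\frac xN}+\eta\right\}.
\]
In particular, if $m\ge h_s$ and $N\ge s\log^2(eK/s)$, then
\[
\EE\|\wt T-T_*\|_1\lesssim\frac1{\kappa(A,m)}\Big(\sqrt{\frac sN}+\eta\Big).
\]
\end{thm}

The proof is in Appendix \ref{app_main}. The requirement $m\ge h_s$ always holds for $m=K$.

\begin{remark}[Comparison with existing work]
Let $\eta=0$, and let $\sigma$ be a vector of independent random signs on $S=\supp(T_*)$. Then
\[
\kappa(A,s)\,s\le\EE\|A\sigma\|_1\le\sum_j\|A_{jS}\|_2\le\sum_j\sqrt{\rho\,\Pi_{*j}\|A_{jS}\|_1}\le\sqrt{\rho s},
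\]
so $\rho\ge\kappa^2(A,s)s$. Deleting rows can only decrease a condition number. Hence the rates (a) and (b) of the Introduction are never smaller in order than $\kappa^{-1}(A,s)\psi(s,s)$, our rate at $m=s$. Rate (c) uses only a condition number of order $s$, but it assumes incoherence. Theorem \ref{thm_lower} shows that, with only that condition number, no estimator can avoid the logarithm.
\end{remark}

\begin{remark}[Origin of the techniques]
Both steps are penalized minimum distance estimators in the sense of \citet{Yatracos} and \citet{DL}. The sets in Step 1 include the level sets of density ratios used by \citet{BB} and \citet{CL}. Choosing test vectors by convex programming is the idea behind the polyhedral estimates of \citet{JN}. The proof of Proposition \ref{prop_tests} views a Gaussian maximum as an optimal coupling, following \citet{Fernique}, and its averaging is related to Maurey's empirical method \citep{Pisier}. The additional ingredient is the adaptive tree of Lemma \ref{lem_tree}.
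\end{remark}

\subsubsection{Minimax lower bounds and the optimality of the estimators}

Define the minimax risk
\[
R(A,s,\eta)=\inf_{\bar T}\ \sup\big\{\EE\|\bar T-T_*\|_1:\ T_*\in\cT_s,\ \Pi_*\in\Delta_p,\ \|\Pi_*-AT_*\|_1\le\eta\big\},
\]
where $\bar T$ ranges over all estimators, possibly randomized.

\begin{thm}\label{thm_lower}
Let $2\le s\le m\le K$, $0<\kappa\le1/10$, $\eta\ge0$ and $N\ge1$. There are $p\le64K^2$ and $A\in\cA$ with $\kappa(A,m)\ge\kappa$ such that
\[
R(A,s,\eta)\ge c\left(1\wedge\frac{\psi(s,m)+\eta}\kappa\right).
\]
\end{thm}

The proof is in Appendix \ref{app_lower}. Since $h_s/N\le\sqrt{s/N}$ when $N\ge s\log^2(eK/s)$, Theorems \ref{thm_main} and \ref{thm_lower} combine as follows.

\begin{cor}\label{cor_minimax}
In the setting of Theorem \ref{thm_lower}, if $N\ge s\log^2(eK/s)$, then
\[
\sup_{p}\ \sup_{A\in\cA:\ \kappa(A,m)\ge\kappa}R(A,s,\eta)\ \asymp\
1\wedge\frac1\kappa\left\{\sqrt{\frac sN\Big(1+\frac sm\log\frac{eK}s\Big)}+\eta\right\}.
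\]
For $m=K$ and $\eta\le N^{-1/2}$ this holds for all $N\ge1$, by Theorem \ref{thm_lin}, and $\wh T$ attains the rate in polynomial time.
\end{cor}

\begin{remark}[Limitations]
We do not know how to compute $\wt T$ in polynomial time. The bound for $\wh T$ uses the unrestricted condition number and has $\sqrt s\,\eta$ in place of $\eta$. For general $m$ and $\eta$, we have not determined the rate when $N<s\log^2(eK/s)$.
\end{remark}

\subsection{Estimation of $T_*$ for an estimated $A$}\label{sec_unknown}

Now let $\Pi_*=AT_*$ with $A$ unknown. Let $\wh A\in\cA$ be any estimator that is independent of $X$, for example one computed from the other documents. Put
\[
\delta=\min_P\|\wh A-AP\|_{1,\infty},
\]
where the minimum is over permutation matrices, and let $P$ attain it. Compute $\wh T$ and $\wt T$ with $\wh A$ in place of $A$. If the required condition number of $\wh A$ is zero, return any point of $\Delta_K$.

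\begin{cor}\label{cor_unknown}
Let $s\le m$, $N\ge2$ and $x>0$. Each of the following holds with probability at least $1-2e^{-x}$, provided its denominator is positive:
\begin{align}
\|\wh T-P^\T T_*\|_1&\le\frac{4\sqrt s}{\kappa(A,K)}\Big(\frac{1+\sqrt{2x}}{\sqrt N}+\delta\Big),\nonumber\\
\|\wt T-P^\T T_*\|_1&\le\frac C{\kappa(A,m)}\Big(\psi(s,m)+\frac{h_s}N+\sqrt{\frac xN}+\delta\Big).\label{unknown}
\end{align}
\end{cor}

\begin{proof}
Condition on $\wh A$, and take $m=K$ for the first bound. If $\delta>\kappa(A,m)/2$, the right side is at least $2$ and the claim is trivial. Otherwise $\kappa(\wh A,m)\ge\kappa(A,m)-\delta\ge\kappa(A,m)/2$. Since $\|\Pi_*-\wh AP^\T T_*\|_1\le\delta$, Theorems \ref{thm_lin} and \ref{thm_main} apply to $(\wh A,P^\T T_*)$ with $\eta\le\delta$.
\end{proof}

\citet{BBSW} allow $\wh A$ to depend on $X$, but require $\|\wh A_{j\cdot}-(AP)_{j\cdot}\|_\infty\le\Pi_{*j}/2$ for every word of positive probability. Corollary \ref{cor_unknown} needs no rowwise accuracy. The last part of Appendix \ref{app_lower} shows that the term $\delta/\kappa$ cannot be improved when only a bound on $\delta$ is known.

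\section{The 1-Wasserstein distance between documents}\label{sec_wass}

Represent document $i$ by the measure $\mu^{(i)}$ that gives mass $T^{(i)}_{*k}$ to the point $A_{\cdot k}\in\Delta_p$. Let $W_1$ be the 1-Wasserstein distance for the total variation metric on $\Delta_p$. Then $W_1(\mu^{(1)},\mu^{(2)})$ is the topic-level document distance of \citet{BBSW}. Let $\wh A$ be independent of the two documents, each of length $N$, and let $\wt\mu^{(i)}$ give mass $\wt T^{(i)}_k$ to $\wh A_{\cdot k}$.

\begin{cor}\label{cor_wass}
Let $T^{(1)}_*,T^{(2)}_*\in\cT_s$, $m\ge h_s$, $\kappa(A,m)>0$ and $N\ge2\vee s\log^2(eK/s)$. Then
\[
\EE\big|W_1(\wt\mu^{(1)},\wt\mu^{(2)})-W_1(\mu^{(1)},\mu^{(2)})\big|
\le\sum_{i=1}^2\EE W_1(\wt\mu^{(i)},\mu^{(i)})
\lesssim\frac1{\kappa(A,m)}\Big(\sqrt{\frac sN}+\EE\delta\Big).
\]
\end{cor}

\begin{proof}
The first step is the triangle inequality. Moving the atoms $(AP)_{\cdot k}$ to $\wh A_{\cdot k}$ costs at most $\delta/2$. Changing the weights then costs at most $\|\wt T^{(i)}-P^\T T_*^{(i)}\|_1/2$, because $\Delta_p$ has diameter at most one. Now integrate (\ref{unknown}) over $x$, conditionally on $\wh A$.
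\end{proof}

For a corpus of $n$ documents, the estimator of \citet{BBW} has $\delta=O_\PP(\sqrt{pK\log(n\vee p\vee N)/(nN)})$ under the anchor word and regularity conditions collected in the appendix of \citet{BBSW}. The proof above is conditional on $\wh A$. So in the setting of Corollary \ref{cor_wass}, with $\kappa(A,m)$ bounded away from zero,
\[
W_1(\wt\mu^{(i)},\mu^{(i)})=O_\PP\left(\sqrt{\frac sN}+\sqrt{\frac{pK\log(n\vee p\vee N)}{nN}}\right).
\]
Up to the logarithm in the second term, this is the order $\sqrt{s/N}+\sqrt{pK/(nN)}$ of the lower bound of \citet{BBN} for estimating a mixing measure.

\appendix

\section{Proofs of the results for $\wh T$ and the MLE}

In the appendices we drop the subscript $*$.

\subsection{Proof of Theorem \ref{thm_lin}: The projected linear estimator}\label{app_lin}

Give $\RR^{p\times K}$ the norm $\|Z\|_{2,1}=\sum_j\|Z_{j\cdot}\|_2$. For $V\in\RR^{K\times K}$ and $g\sim N(0,I_K)$,
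\[
\|AV\|_{2,1}=\sqrt{\frac\pi2}\,\EE\|AVg\|_1\ge\kappa\sqrt{\frac\pi2}\,\EE\|Vg\|_1=\kappa\sum_k\|V_{k\cdot}\|_2\ge\kappa|\tr V|.
\]
So $AV\mapsto\tr V$ is a well defined linear functional of norm at most $1/\kappa$ on a subspace of $\RR^{p\times K}$. By the Hahn--Banach theorem it extends to a functional $Z\mapsto\tr(B'Z)$ of the same norm, and that norm equals $\max_j\|B'_{\cdot j}\|_2$. As $\tr(B'AV)=\tr V$ for all $V$, we have $B'A=I_K$. This proves the first claim.

Projection on a closed convex set is a contraction. Therefore
\[
\|\wh T-T\|_2\le\|B(X-AT)\|_2\le\|B(X-\Pi)\|_2+\eta/\kappa.
\]
The vector $BX$ is an average of $N$ independent vectors of norm at most $1/\kappa$, so $\EE\|B(X-\Pi)\|_2^2\le1/(\kappa^2N)$. Changing one word changes $\|B(X-\Pi)\|_2$ by at most $2/(\kappa N)$. The bounded differences inequality gives the $\ell_2$ bound.

Finally, $\1^\T(\wh T-T)=0$ and $\wh T\ge0$. Hence, for every $S$,
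\[
\|\wh T-T\|_1=2\sum_k(T_k-\wh T_k)_+\le2\sqrt{|S|}\,\|\wh T-T\|_2+2\|T_{S^c}\|_1.
\]
This gives the $\ell_1$ bound. Taking $S=\supp(T)$ gives the bound in expectation.\qed

\subsection{Proof of Proposition \ref{prop_mle}: A lower bound for the MLE}\label{app_mle}

Let $d=K-1$ and $p=2d$. Let $A_{\cdot1}$ be uniform on $[p]$, and let $A_{\cdot,j+1}=\be_j$ for $j\in[d]$. Then
\[
\|Av\|_1=\sum_{j\le d}\Big|\frac{v_1}{2d}+v_{j+1}\Big|+\frac{|v_1|}2\ge\max\Big\{\|v\|_1-|v_1|,\ \frac{|v_1|}2\Big\}.
\]
Thus $\kappa(A,K)\ge1/3$, and Theorem \ref{thm_lin} gives the bound for $\wh T$.

The derivative of the log-likelihood at $\mle$ in the direction $\be_{j+1}-\mle$ is nonpositive. This reads $X_j\le(A\mle)_j$, and so $(\mle)_{j+1}\ge(X_j-1/p)_+$ for $j\in[d]$. With $Y=N(X_1-1/p)$, we get
\[
\EE\|\mle-\be_1\|_1=2\sum_{j\le d}\EE(\mle)_{j+1}\ge\frac dN\,\EE|Y|.
\]
The centered binomial variable $Y$ has variance $\lambda^2\ge N/(4d)$, and $\EE Y^4\le\lambda^2+3\lambda^4$. By H\"older's inequality, $\EE|Y|\ge\lambda^3/(\EE Y^4)^{1/2}\ge(\lambda\wedge\lambda^2)/2$. The claim follows.\qed

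\section{Proofs of the results under a restricted condition number}

A nonzero vector with at most $2m$ nonzero entries lies in $\cC(S)$, where $S$ indexes its $m$ largest entries in absolute value. Hence, with $\kappa=\kappa(A,m)$,
\begin{equation}\label{sparse}
\|Av\|_1\ge\kappa\|v\|_1\qquad\text{whenever }\|v\|_0\le2m.
\end{equation}
This is the only property of $\kappa(A,m)$ used in Proposition \ref{prop_tests} and Theorem \ref{thm_main}.

\subsection{Proof of Proposition \ref{prop_tests}: Test vectors with small joint noise}\label{app_tests}

\begin{lemma}\label{lem_tree}
Let $g\sim N(0,I_p)$, and let $\zeta$ be a random element of $\Sigma_t$ on the same probability space. Put $z(\zeta)=\EE[g\mid\zeta]$. Let $v:\Sigma_t\to\RR^K$ satisfy $\supp v(\sigma)\subseteq\supp(\sigma)$. For every integer $L\ge0$ there are random variables $\zeta^1,\dots,\zeta^{2^L}$, each distributed as $\zeta$, such that the averages $\bar v=2^{-L}\sum_lv(\zeta^l)$ and $\bar z=2^{-L}\sum_lz(\zeta^l)$ satisfy
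\begin{align}
\EE\|\bar z\|_2^2&\le21t+2^{1-L}\log|\Sigma_t|,\label{tree_noise}\\
\EE\|\bar v\|_1&\ge\tfrac12\,\EE[\zeta^\T v(\zeta)].\label{tree_signal}
\end{align}
\end{lemma}

\begin{proof}
{\it Revealing the coordinates.} Put $\tau_i=2^{-2i-3}$. We reveal the coordinates of $\zeta$ one at a time, in phases $i=0,\dots,L$. In a phase $i<L$, as long as some unrevealed index $k$ satisfies
\[
\PP(\zeta_k\ne0\mid\text{values revealed so far})\ge\tau_i,
\]
we reveal $\zeta_k$ for the smallest such $k$. In phase $L$ we reveal all remaining coordinates. Let $Z_i$ be the record of everything revealed by the end of phase $i$. Then $Z_{i-1}$ is a function of $Z_i$, and $Z_L$ is equivalent to $\zeta$. By construction,
\begin{equation}\label{stop}
\PP(\zeta_k\ne0\mid Z_i)<\tau_i\quad\text{if $i<L$ and $k$ is not revealed in }Z_i.
\end{equation}

Let $\Ent$ denote Shannon entropy, and fix $i<L$. Consider a coordinate revealed by the end of phase $i$. At the moment it is revealed, its conditional probability $\pi$ of being nonzero is at least $\tau_i$. The conditional entropy of its value is at most
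\[
\pi\log(e/\pi)+\pi\log2\le\pi\log(2e/\tau_i).
\]
The expected sum of these $\pi$'s is the expected number of nonzero values revealed, which is at most $t$. The next index and the decision to stop are functions of the earlier values. So the chain rule gives
\begin{equation}\label{entropy}
\Ent(Z_i)\le t\log(2e/\tau_i)\quad(i<L),\qquad\Ent(Z_L)\le\log|\Sigma_t|.
\end{equation}

\smallskip\noindent{\it The tree.} Label the nodes of the complete binary tree of depth $L$ as follows. The label of the root has the law of $Z_0$. Given all labels down to depth $i$, the labels at depth $i+1$ are independent, and each is drawn from the conditional law of $Z_{i+1}$ given that $Z_i$ equals the label of its parent. Write $|\alpha|$ for the depth of a node $\alpha$ and $Z^\alpha$ for its label. The labels along any branch have the law of $(Z_0,\dots,Z_L)$. The leaves therefore define copies $\zeta^1,\dots,\zeta^{2^L}$ of $\zeta$.

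\smallskip\noindent{\it Proof of (\ref{tree_noise}).} Let $\Omega$ be an event of positive probability and $y=\EE[g\mid\Omega]$. Jensen's inequality gives
\[
e^{\|y\|_2^2}\le\EE[e^{y^\T g}\mid\Omega]\le e^{\|y\|_2^2/2}/\PP(\Omega).
\]
Thus $\|y\|_2^2\le2\log(1/\PP(\Omega))$. With $z_i(Z_i)=\EE[g\mid Z_i]$, it follows that $\EE\|z_i(Z_i)\|_2^2\le2\Ent(Z_i)$.

Let $d_\alpha$ be $z_{|\alpha|}(Z^\alpha)$ minus the corresponding value at the parent of $\alpha$, with nothing subtracted at the root. Then $\bar z=\sum_\alpha2^{-|\alpha|}d_\alpha$. If $\alpha$ is not the root, $d_\alpha$ has mean zero given the labels outside the subtree rooted at $\alpha$. Hence the $d_\alpha$ are orthogonal, and $\EE\|d_\alpha\|_2^2\le2\Ent(Z_{|\alpha|})$. By (\ref{entropy}),
\[
\EE\|\bar z\|_2^2\le2\sum_{i=0}^L2^{-i}\Ent(Z_i)\le2t\sum_{i\ge0}2^{-i}\{1+(2i+4)\log2\}+2^{1-L}\log|\Sigma_t|.
\]
The series equals $2+12\log2<10.5$.

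\smallskip\noindent{\it Proof of (\ref{tree_signal}).} Fix $k\in[K]$. Call a node $\alpha$ a {\it hit} if, in the record $Z^\alpha$, coordinate $k$ is revealed during phase $|\alpha|$ and is nonzero. Each branch contains at most one hit. A leaf has nonzero $k$th coordinate exactly when its branch contains a hit. Let $Y_\alpha$ be the average of $v_k(\zeta^l)$ over the leaves of the subtree rooted at $\alpha$. The support condition on $v$ gives $\bar v_k=\sum_{\text{hits }\alpha}2^{-|\alpha|}Y_\alpha$. Consequently,
\begin{equation}\label{onlyhit}
|\bar v_k|\ge\sum_\alpha2^{-|\alpha|}\,|Y_\alpha|\,1\{\alpha\text{ is the only hit}\}.
\end{equation}

If $\alpha$ is a hit, any other hit $\beta$ is neither an ancestor nor a descendant of $\alpha$. For such a node $\beta$, the label $Z^\beta$ is independent of $Z^\alpha$ given the label of the parent of $\beta$. Whatever that label is, $\beta$ is a hit with conditional probability at most $\tau_{|\beta|-1}$, by (\ref{stop}). Therefore, on the event that $\alpha$ is a hit,
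\[
\PP(\text{there is another hit}\mid Z^\alpha)\le\sum_{i=1}^L2^i\tau_{i-1}\le\frac12.
\]
Given $Z^\alpha$, the variable $Y_\alpha$ is independent of the labels outside the subtree of $\alpha$. Its conditional mean is $\EE[v_k(\zeta)\mid Z_{|\alpha|}]$ evaluated at $Z^\alpha$.

Let $\Omega_i$ be the event that $\zeta_k$ is revealed during phase $i$ and is nonzero. Taking expectations in (\ref{onlyhit}), we obtain
\[
\EE|\bar v_k|\ge\frac12\sum_{i=0}^L\EE\Big[1_{\Omega_i}\big|\EE[v_k(\zeta)\mid Z_i]\big|\Big]
\ge\frac12\sum_{i=0}^L\EE[1_{\Omega_i}\zeta_kv_k(\zeta)]=\frac12\EE[\zeta_kv_k(\zeta)].
\]
The second step uses that $1_{\Omega_i}\zeta_k$ is a function of $Z_i$. The last uses that the $\Omega_i$ partition $\{\zeta_k\ne0\}$. Summing over $k$ proves (\ref{tree_signal}).
\end{proof}

We now prove Proposition \ref{prop_tests}. Put $M=2/\kappa$ and $\Lambda={\rm diag}(\sqrt{q_1},\dots,\sqrt{q_p})$. Let $\cK_\sigma$ be the compact convex set of vectors satisfying (\ref{constraints}). It is nonempty: by (\ref{sparse}), the functional $Av\mapsto\sigma^\T v$ has norm at most $1/\kappa$ on the subspace $\{Av:\supp(v)\subseteq\supp(\sigma)\}$ of $\ell_1^p$, and it extends to $\ell_1^p$ with the same norm.

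For every family $\cF=(f_\sigma)$,
\[
G_q(\cF)=\sup_w\sum_{\sigma\in\Sigma_t}f_\sigma^\T\Lambda\,\EE[w_\sigma(g)g],
\]
where $w$ ranges over measurable maps from $\RR^p$ to probability vectors on $\Sigma_t$. The sum is bilinear in $\cF$ and in the vector $(\EE[w_\sigma(g)g])_\sigma$, which ranges over a finite-dimensional convex set. Since $\prod_\sigma\cK_\sigma$ is compact and convex, the minimax theorem gives
\begin{equation}\label{minimax}
\min_{\cF\in\prod_\sigma\cK_\sigma}G_q(\cF)=\sup_w\ \EE\min_{f\in\cK_\zeta}f^\T\Lambda z(\zeta).
\end{equation}
Here $\zeta$ has law $w(g)$ given $g$, and $z(\zeta)=\EE[g\mid\zeta]$.

Fix $w$. By linear programming duality, for every $y\in\RR^p$,
\[
\min_{f\in\cK_\sigma}f^\T y=\max_{v:\ \supp(v)\subseteq\supp(\sigma)}\{\sigma^\T v-M\|y-Av\|_1\}.
\]
Let $v(\sigma)$ be a maximizer for $y=\Lambda z(\sigma)$, with $v(\sigma)=0$ if $\PP(\zeta=\sigma)=0$. Apply Lemma \ref{lem_tree} with the largest $L\ge0$ such that $t2^L\le2m$. Then $2^L>m/t$ and $\|\bar v\|_0\le2m$. By (\ref{tree_signal}), (\ref{sparse}) and the triangle inequality,
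\[
\EE[\zeta^\T v(\zeta)]\le2\,\EE\|\bar v\|_1\le M\,\EE\|A\bar v\|_1
\le M\,\EE\|\Lambda z(\zeta)-Av(\zeta)\|_1+M\,\EE\|\Lambda\bar z\|_1.
\]
The Cauchy--Schwarz inequality gives $\|\Lambda\bar z\|_1\le\|\bar z\|_2$. So the expectation in (\ref{minimax}) is at most $M\,\EE\|\bar z\|_2$. By (\ref{tree_noise}) and $\log|\Sigma_t|\le2h_t$, this is at most $M\sqrt{21t+4th_t/m}$.\qed

\subsection{Proof of Theorem \ref{thm_main}: The rate of $\wt T$}\label{app_main}

We may assume $x\le N$, since the error is at most $2$ and $\kappa\le1$. We use repeatedly that $h_{t_u}\le2h_u$ and $\sum_{u\ge1}e^{-u}<1$.

\paragraph*{The pilot nearly dominates $\Pi$.}
The class $\cE_u$ is a union of $\binom K{t_u}$ classes, each induced by homogeneous halfspaces in $\RR^{t_u}$ and so of VC dimension at most $t_u$. By Sauer's lemma, the logarithm of its shatter coefficient at $N$ points is at most
\[
h_{t_u}+t_u+t_u\log(1\vee N/t_u)\le4h_u+\sqrt{2uN}.
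\]
Apply Lemma \ref{lem_vc} to $X'$ with $y=u+x$, and take a union bound over $u$. If $C_1$ is large enough, then with probability at least $1-e^{-x}$,
\begin{equation}\label{relative}
\max\{X'(E)-2\Pi(E),\ \Pi(E)-2X'(E)\}\le a_u+Cx/N\qquad\text{for all }u\in[m],\ E\in\cE_u.
\end{equation}
Work on this event. It implies $D_0(T)\le2\eta+Cx/N$.

Let $q=A\check T$, $\check s=\|\check T\|_0$ and $u=s\vee\check s$. The set $E=\{j:(AT)_j>4q_j\}$ belongs to $\cE_u$. By (\ref{relative}) and the definitions of $D_0$ and $\check T$,
\begin{align*}
\Pi(E)-4q(E)&\le2\{X'(E)-2q(E)\}+a_u+Cx/N\\
&\le2D_0(\check T)+3a_u+Cx/N\\
&\le2\{D_0(\check T)+2a_{\check s}\}+3a_s+Cx/N\ \le\ 2D_0(T)+7a_s+Cx/N.
\end{align*}
Since $\|(AT-4q)_+\|_1=(AT)(E)-4q(E)$, we conclude that
\begin{equation}\label{pilot}
r:=\|(\Pi-4q)_+\|_1\le2\eta+\Pi(E)-4q(E)\lesssim\sqrt{\frac sN}+\frac{h_s+x}N+\eta.
\end{equation}

\paragraph*{The noise in Step 2.}
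Condition on $X'$, which fixes the families $\cF_u$. The functional $G_w$ is nondecreasing and subadditive in $w$. Indeed, the Gaussian process with weights $w+w'$ is a sum of independent centered processes with weights $w$ and $w'$.

We have $\Pi\le4q+(\Pi-4q)_+$. Under the weights $(\Pi-4q)_+$, the Gaussian variable attached to each $f\in\cF_u$ has variance at most $4r/\kappa^2$. Proposition \ref{prop_tests} and the Gaussian maximal inequality give
\[
G_\Pi(\cF_u)\le2G_q(\cF_u)+\frac2\kappa\sqrt{2r\log|\cF_u|}\lesssim\frac1\kappa\Big\{\sqrt N\,\psi(u,m)+\sqrt{rh_u}\Big\}.
\]
Apply Lemma \ref{lem_chain} to $X''$ with $y=u+x$, and use $\sqrt{rh_u/N}\le r+h_u/N$. If $C_2$ is large enough, then with conditional probability at least $1-e^{-x}$,
\[
\max_{f\in\cF_u}|f^\T(X''-\Pi)|\le b_u+\frac C\kappa\Big(r+\sqrt{\frac xN}\Big)\qquad\text{for all }u\in[m].
\]
Also $|f^\T(\Pi-AT)|\le2\eta/\kappa$. On this event, therefore,
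\begin{equation}\label{DT}
D(T)\le\frac C\kappa\Big(r+\sqrt{\frac xN}+\eta\Big).
\end{equation}

\paragraph*{Conclusion.}
Let $\wt s=\|\wt T\|_0$ and $u=s\vee\wt s$. The vector $\sigma=\sign(\wt T-T)$ lies in $\Sigma_{t_u}$. For the corresponding $f_\sigma\in\cF_u$, (\ref{constraints}) and (\ref{def_main}) give
\begin{align*}
\|\wt T-T\|_1=f_\sigma^\T A(\wt T-T)&\le D(\wt T)+D(T)+2b_u\\
&\le\{D(\wt T)+2b_{\wt s}\}+D(T)+2b_s\le2D(T)+4b_s.
\end{align*}
Inserting (\ref{DT}) and (\ref{pilot}) proves the first claim. The second follows by integrating over $x$.\qed

\subsection{Proof of Theorem \ref{thm_lower}: Minimax lower bounds}\label{app_lower}

It suffices to prove the bound with $\psi(s,m)+\eta$ replaced in turn by $\sqrt{s/N}$, $\sqrt{sh_s/(mN)}$ and $\eta$. We may then use the matrix that corresponds to the largest term. Kullback--Leibler divergences are bounded throughout by $\chi^2$ divergences. For the lemmas of Assouad and Fano, see \citet[Chapter 2]{Tsybakov}.

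\paragraph*{The term $\sqrt{s/N}$.}
Let $p=K$, $d=\lfloor s/2\rfloor$ and $\theta=2\kappa$. Let $\nu$ be uniform on $[2d]$, and set
\begin{equation}\label{design1}
A_{\cdot k}=(1-\theta)\nu+\theta\be_k,\qquad k\in[K].
\end{equation}
Every matrix in $\cA$ satisfies $|\1^\T v|\le\|Av\|_1$. Here also $\|Av\|_1\ge\theta\|v\|_1-|\1^\T v|$. Thus $\kappa(A,K)\ge\theta/2=\kappa$.

Let $\eps=1\wedge\sqrt{d/(16N\theta^2)}$, and for $\omega\in\{-1,1\}^d$ put
\[
T^\omega=\nu+\frac\eps{2d}\sum_{i=1}^d\omega_i(\be_{2i-1}-\be_{2i})\in\cT_s.
\]
Then $AT^\omega=\nu+\theta(T^\omega-\nu)$ has entries at least $1/(4d)$ on $[2d]$. If $\omega$ and $\omega'$ differ in one place, the divergence between the two samples is at most $8N\theta^2\eps^2/d\le1/2$. Each differing sign adds $2\eps/d$ to $\|T^\omega-T^{\omega'}\|_1$. Assouad's lemma gives $R(A,s,0)\ge c\eps$.

\paragraph*{The term $\sqrt{sh_s/(mN)}$.}
We may assume $K\ge C_0s$ for a large absolute constant $C_0$. Otherwise $h_s/m\le\log(eC_0)$, and the previous bound suffices.

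Choose a prime $Q\in[4K,8K]$. The words are the $p=Q^2$ pairs $j=(j_1,j_2)\in\{0,\dots,Q-1\}^2$. Put $\ell=\lfloor Q/(4m)\rfloor$ and $\pi=\ell/Q$, so that $1/(8m)\le\pi\le1/(4m)$. Let
\[
I_k(j)=1\{(j_1k+j_2)\bmod Q<\ell\}.
\]
Under the uniform law on words, with expectation $\EE_0$, the variables $I_1,\dots,I_K$ are pairwise independent Bernoulli$(\pi)$. With $\theta=5\kappa\le1/2$, define $A\in\cA$ by
\[
A_{jk}=\frac1p\Big(1-\theta+\frac\theta\pi I_k(j)\Big).
\]

We first check the condition number. Let $v\in\cC(S)$ with $|S|\le m$. Put $f(j)=\sign(v_k)$ if $k$ is the only index in $S$ with $I_k(j)=1$, and $f(j)=0$ if there is no such unique index. Then $|\EE_0f|\le m\pi\le1/4$. By pairwise independence and a union bound,
\[
v_k\,\EE_0[f\mid I_k=1]\ge\tfrac34|v_k|\quad(k\in S),\qquad\big|\EE_0[f\mid I_k=1]\big|\le\tfrac14\quad(k\notin S).
\]
It follows that
\[
\|Av\|_1\ge f^\T Av\ge\theta\Big(\frac34\|v_S\|_1-\frac14\|v_{S^c}\|_1\Big)-\frac14|\1^\T v|\ge\frac\theta4\|v\|_1-\frac14\|Av\|_1.
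\]
So $\kappa(A,m)\ge\theta/5=\kappa$.

Next, all entries of $A$ are at least $1/(2p)$. For $T,T'\in\Delta_K$ and $v=T-T'$, pairwise independence gives
\begin{equation}\label{chi}
\chi^2(AT,AT')\le2\theta^2\,\EE_0\Big[\sum_kv_k(I_k/\pi-1)\Big]^2\le16m\theta^2\|v\|_2^2.
\end{equation}

Let $d=s-1$. Since $K-1\ge4d$, Lemma 4.10 of \citet{Massart} provides a family $\mathcal U$ of $d$-subsets of $\{2,\dots,K\}$ whose pairwise symmetric differences have size at least $d/2$, with
\[
\log|\mathcal U|\ge0.233\,d\log\{(K-1)/d\}.
\]
For $C_0$ large, $\log|\mathcal U|\ge(ch_s)\vee\log16$. For $U\in\mathcal U$ and a small absolute constant $c'\in(0,1]$, put
\[
T^U=(1-\eps)\be_1+\frac\eps d\sum_{k\in U}\be_k\in\cT_s,\qquad
\eps=c'\Big(1\wedge\frac1\theta\sqrt{\frac{sh_s}{mN}}\Big).
\]
These points are $\eps/2$-separated in $\ell_1$. By (\ref{chi}), the divergence between any two of the samples is at most $32Nm\theta^2\eps^2/d\le\frac14\log|\mathcal U|$. By Fano's lemma, every test errs with average probability at least $1/2$. Hence $R(A,s,0)\ge\eps/8$.

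\paragraph*{The term $\eta$.}
Use (\ref{design1}) with $d=1$ and $\theta=2\kappa$. Let $\eps=1\wedge\{\eta/(2\theta)\}$ and $T'=(1-\eps)\be_1+\eps\be_2$. Then $\|AT'-A\be_1\|_1=2\theta\eps\le\eta$. So the law $\Pi=A\be_1$ is admissible for both $\be_1$ and $T'$, which are at distance $2\eps$. Thus $R(A,s,\eta)\ge\eps$.\qed

\medskip
The last example also arises from an inexact matrix. The matrix $A'=A+\theta\eps(\be_1-\be_2)\1^\T$ lies in $\cA$, because $\theta\le(1-\theta)/2$. It satisfies $\|A'-A\|_{1,\infty}\le\eta$ and $A'T'=A\be_1$. Given $\wh A=A$ and the document, the pairs $(A,\be_1)$ and $(A',T')$ cannot be distinguished.

\section{Technical lemmas}

In this section $NX\sim{\rm Multinomial}_p(N,\Pi)$ and $y>0$. Both lemmas are consequences of published results.

\begin{lemma}\label{lem_vc}
Let $\cE$ be a class of subsets of $[p]$, and let $\mathbb S$ be its shatter coefficient at $2N$ points. With probability at least $1-e^{-y}$, all $E\in\cE$ satisfy
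\[
\max\{X(E)-2\Pi(E),\ \Pi(E)-2X(E)\}\le4\gamma,\qquad\gamma=\frac{\log(8\mathbb S)+y}N.
\]
\end{lemma}

\begin{proof}
The relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem 5.1]{BBL} state that each of the bounds
\[
\Pi(E)-X(E)\le2\sqrt{\gamma\,\Pi(E)},\qquad X(E)-\Pi(E)\le2\sqrt{\gamma\,X(E)}
\]
holds for all $E\in\cE$ with probability at least $1-e^{-y}/2$. Now use $2\sqrt{\gamma a}\le a/2+2\gamma$.
\end{proof}

\begin{lemma}\label{lem_chain}
Let $\cF\subset[-M,M]^p$ be finite and nonempty. With probability at least $1-e^{-y}$,
\[
\max_{f\in\cF}|f^\T(X-\Pi)|\lesssim\frac{G_\Pi(\cF)}{\sqrt N}+\frac{M\log|\cF|}N+M\sqrt{\frac{1+y}N}.
\]
\end{lemma}

\begin{proof}
Restrict all vectors to $\supp(\Pi)$, and put $V_f=f^\T(X-\Pi)$. By Bernstein's inequality, for all $a>0$,
\[
\PP(|V_f-V_{f'}|\ge a)\le2\exp\Big(-\min\Big\{\frac{a^2}{d_2^2(f,f')},\frac a{d_1(f,f')}\Big\}\Big),
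\]
where $d_2(f,f')=C\|f-f'\|_{L_2(\Pi)}/\sqrt N$ and $d_1(f,f')=C\|f-f'\|_\infty/N$. For a centered process with such increments, Theorem 2.2.23 of \citet{Talagrand} states that
\[
\EE\max_{f,f'\in\cF}|V_f-V_{f'}|\lesssim\gamma_2(\cF,d_2)+\gamma_1(\cF,d_1),
\]
where $\gamma_1$ and $\gamma_2$ are the generic chaining functionals.

The majorizing measure theorem \citep[Theorem 2.4.1]{Talagrand} bounds $\gamma_2$, for the canonical distance of a centered Gaussian process, by a constant times the expected maximum of that process. Thus $\gamma_2(\cF,d_2)\lesssim G_\Pi(\cF)/\sqrt N$. Using the trivial partition until singletons are admissible gives $\gamma_1(\cF,d_1)\lesssim M\log|\cF|/N$. For any fixed $f'$ we have $\EE|V_{f'}|\le M/\sqrt N$. Together these bound $\EE\max_f|V_f|$.

Finally, changing one word changes $\max_f|V_f|$ by at most $2M/N$. By the bounded differences inequality, it exceeds its mean by more than $M\sqrt{2y/N}$ with probability at most $e^{-y}$.
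\end{proof}

\end{document}
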